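\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Precise Deviations for the Two-parameter Poisson-Dirichlet Distribution and its Homozygosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-parameter Poisson-Dirichlet distribution with $\theta$ tending to infinity, the density of the homozygosity of any real order $m>1$ is determined up to a factor $1+o(1)$, uniformly on its entire support. It is the sum of a term produced by many small frequencies and a term produced by one large frequency, and the two exchange dominance at an explicit threshold. Deviation principles follow at every scale $a(\theta)$ between the central limit scale and the macroscopic scale. In particular, the Gaussian moderate deviation principle of Feng and Gao holds if and only if $a(\theta)/\theta^{(m-1)/(2m-1)}\to\infty$. The joint density of the largest frequencies is also determined uniformly on its support.
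\end{abstract}

\noindent{\bf Key words:} two-parameter Poisson-Dirichlet distribution, homozygosity, local limit theorem, precise deviations, moderate deviations, phase transition.

\medskip
\noindent{\bf AMS subject classifications:} Primary: 60F10; Secondary: 60F05, 92D10.

\section{Introduction}

Fix $0\le\alpha<1$ and $\theta>0$. Take independent random variables $U_k$, $k\ge1$, with laws $Beta(1-\alpha,\theta+k\alpha)$, and form the GEM sequence
\begin{equation}\label{GEM}
U_1,\quad (1-U_1)U_2,\quad (1-U_1)(1-U_2)U_3,\ \ldots
\end{equation}
Its decreasing rearrangement ${\bf P}(\alpha,\theta)=(P_1,P_2,\ldots)$ has the two-parameter Poisson-Dirichlet distribution $\Pi_{\alpha,\theta}$. For real $m>1$, the homozygosity of order $m$ and its scaled version are
\[
H_m=\sum_{i\ge1}P_i^m\in(0,1),\qquad W=\theta^{m-1}H_m .
\]
Put
\[
\mu=\frac{\Gamma(m-\alpha)}{\Gamma(1-\alpha)},\qquad
\sigma^2=\frac{\Gamma(2m-\alpha)\Gamma(1-\alpha)}{\Gamma(m-\alpha)^2}+\alpha-m^2,\qquad
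\tau=\mu\sigma,\qquad \ell=\theta^{1/(2m-1)}.
\]

As $\theta\to\infty$, the law of $\sqrt\theta(W/\mu-1)$ converges to $N(0,\sigma^2)$; see Joyce, Krone and Kurtz \cite{JKK} for $\alpha=0$ and Handa \cite{Handa} in general. The large deviation principle (LDP) for the unscaled $H_m$ comes from the LDP for $\Pi_{\alpha,\theta}$ in \cite{DF06,Feng07}. Feng and Gao \cite{FG08,FG10} proved moderate deviation principles (MDP) for the ranked frequencies and, for integers $m\ge2$, for $a(\theta)(W/\mu-1)$. The latter result \cite[Theorem 4.3]{FG10} has rate function $z^2/(2\sigma^2)$. Besides $a(\theta)=o(\sqrt\theta)$, it requires
\begin{equation}\label{old}
\liminf_{\theta\to\infty}\frac{a(\theta)^{1-\epsilon}}{\theta^{(m-1)/(2m-1)}}>0\quad\mbox{for some }0<\epsilon<\frac1{2m-1}.
\end{equation}
Dawson and Feng \cite{DF16} later obtained the LDP for $W$ itself, which is the case $a(\theta)=1$. All these deviation results are logarithmic. To our knowledge the scales between $a(\theta)=1$ and \eqref{old} have remained open.

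Our main result, Theorem \ref{main}, gives the density of $W$ with relative error $o(1)$, uniformly on $(0,\theta^{m-1})$. There is an explicit constant $\xi_c$ with the following property. From $0$ up to $\mu+\xi_c\ell^{1-m}$ the density is given by a saddle point formula. Beyond that point it is governed by a single large frequency, and near that point it is the sum of the two contributions. Theorem \ref{scales} deduces the deviation principles at all scales. It replaces \eqref{old} by a necessary and sufficient condition, finds a non-convex rate function at the critical scale, and includes the case $a(\theta)=1$. Theorem \ref{ranked} sharpens the MDP for the ranked frequencies \cite[Theorem 3.4]{FG10} to a uniform asymptotic formula. The small parameter limit in \cite{FG10} is not considered here.

The competition between Gaussian behaviour and one large jump is classical for sums of independent Weibull-like variables. Exact asymptotics there are due to A.~V.~Nagaev \cite{Nagaev}, and the variational form of the critical rate function appears in Brosset, Klein, Lagnoux and Petit \cite{BKLP}. Related transitions under constraints are studied in \cite{AGL} and, by methods of statistical physics, in \cite{GILM}. We borrow from this literature the plan of truncating, tilting and isolating the largest jump. Truncation of the subordinator was used in \cite{FG08,FG10}, and conditioning on its total mass is a standard device \cite{ABT}. The additional work here lies in a two-dimensional local limit theorem that is uniform over unbounded tilts, and in bounds that remain effective as $H_m$ approaches one.

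Section 2 contains exact formulas for the densities and the local limit theorem. The ranked frequencies are treated in Section 3 and the homozygosity in Section 4. Section 5 derives the deviation principles.

\section{Marginal Distributions and Local Estimates}

Throughout, $\alpha$ and $m$ are fixed and $\theta$ is large. Positive constants $c,C$ may change from line to line. We write $f\sim g$ if $f/g\to1$, $f\ll g$ if $f/g\to0$, and $f\asymp g$ if $c\le f/g\le C$. Set
\[
\nu(dx)=\frac{x^{-1-\alpha}e^{-x}}{\Gamma(1-\alpha)}\,dx,\qquad X(x)=(x,x^m),\qquad L(y)=-\frac1\alpha\log(1-\alpha y),
\]
with $L(y)=y$ when $\alpha=0$. We use two known facts, from \cite{Kingman}, \cite[Proposition 21]{PY} and \cite{PPY}.

\begin{Prop}[Kingman; Pitman and Yor]\label{sub}
Let $V_1\ge V_2\ge\cdots$ be the points of a Poisson process with intensity $\theta\nu$ if $\alpha=0$. If $\alpha>0$, use instead the random intensity $\alpha\gamma\nu$, where $\gamma$ is $Gamma(\theta/\alpha,1)$. Then $T=\sum V_i$ is $Gamma(\theta,1)$ and is independent of $(V_i/T)_{i\ge1}$, whose law is $\Pi_{\alpha,\theta}$.
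\end{Prop}

\begin{Prop}[Perman, Pitman and Yor]\label{palm}
The sequence \eqref{GEM} is a size-biased permutation of ${\bf P}(\alpha,\theta)$. Hence, if ${\bf P}^{(i)}$ is obtained by deleting $P_i$ and dividing by $1-P_i$, then for measurable $f\ge0$,
\[
E\sum_i f(P_i,{\bf P}^{(i)})=\int_0^1k_\theta(u)\,Ef(u,{\bf P}(\alpha,\theta+\alpha))\,du,
\]
where
\[
k_\theta(u)=\frac{\Gamma(\theta+1)}{\Gamma(1-\alpha)\Gamma(\theta+\alpha)}\,u^{-1-\alpha}(1-u)^{\theta+\alpha-1}.
\]
\end{Prop}

Let $S=\sum V_i^m$. For $\la=(s,t)$ and $0<r\le\infty$, define
\[
\psi_r(\la)=\int\big(e^{\la\cdot X(x)}1_{\{x\le r\}}-1\big)\nu(dx),\qquad \La_r(\la)=L(\psi_r(\la)).
\]
We omit the subscript when $r=\infty$. When $\psi_r(\la)<\infty$ and $\alpha\psi_r(\la)<1$, Campbell's theorem gives $E[e^{sT+tS};V_1\le r]=e^{\theta\La_r(\la)}$; otherwise we put $\La_r(\la)=\infty$. Under the probability with density $e^{sT+tS-\theta\La_r(\la)}1_{\{V_1\le r\}}$, the characteristic function of $(T,S)$ is
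\begin{equation}\label{cf}
\exp\{\theta L(\chi(\zeta))\},\qquad \chi(\zeta)=\int(e^{i\zeta\cdot X}-1)\,d\varrho,
\end{equation}
where $\varrho$ is the measure
\[
\varrho_{\la,r}(dx)=\frac{e^{\la\cdot X(x)}1_{\{x\le r\}}}{1-\alpha\psi_r(\la)}\,\nu(dx).
\]

Consider a general nonzero absolutely continuous $\varrho$ with $\int(x+x^{3m})d\varrho<\infty$. The law \eqref{cf} has mean $\theta M$ and covariance $\theta\Sigma$, where
\[
M=\int X\,d\varrho,\qquad \Sigma=\int XX^{\top}d\varrho+\alpha MM^{\top}.
\]
For $\varrho_{\la,r}$ these are the gradient and the Hessian of $\La_r$ at $\la$. Write $\|\zeta\|^2=\zeta^\top\Sigma\zeta$. We call a family of such measures \emph{regular} if, with constants common to the family,
\begin{equation}\label{reg}
\int|\zeta\cdot X|^3d\varrho\le C\|\zeta\|^3,\qquad -\operatorname{Re}L(\chi(\zeta))\ge c\log(1+\|\zeta\|^2),\qquad \zeta\in\R^2.
\end{equation}
A dilation of $x$ acts linearly on $X$, so it leaves \eqref{reg} unchanged.

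\begin{lemma}\label{llt}
For a regular family and all large $\theta$, the law \eqref{cf} has a continuous density. Uniformly in $y\in\R^2$ and in $\varrho$, this density equals
\[
\frac1{2\pi\theta\sqrt{\det\Sigma}}\left(\exp\Big\{-\frac{(y-\theta M)^\top\Sigma^{-1}(y-\theta M)}{2\theta}\Big\}+o(1)\right).
\]
The first marginal has a continuous density, whose value at the mean is $(1+o(1))(2\pi\theta\Sigma_{11})^{-1/2}$, uniformly in $\varrho$.
\end{lemma}

\begin{proof}
The first bound in \eqref{reg}, together with $\alpha(\zeta\cdot M)^2\le\|\zeta\|^2$, gives
$L(\chi(\zeta))=i\zeta\cdot M-\|\zeta\|^2/2+O(\|\zeta\|^3)$ for small $\|\zeta\|$. So the standardized characteristic function converges to $e^{-|\eta|^2/2}$, uniformly for bounded $\eta$ and over the family. By the second bound, for $\theta\ge\theta_0$ its modulus is at most
\[
(1+|\eta|^2/\theta)^{-c\theta}\le(1+|\eta|^2/\theta_0)^{-c\theta_0},
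\]
which is integrable when $c\theta_0>1$. Fourier inversion proves the first claim. The same argument with $\zeta_2=0$ proves the second.
\end{proof}

\begin{lemma}\label{crit}
A family is regular if its members satisfy one of the following conditions, with common constants $c$, $C$ and $x_0\in(0,1)$.
\begin{itemize}
\item[(a)] $\alpha>0$ and $\varrho=K\varrho_0$, where $K\ge c$, $\varrho_0\ge cx^{-1-\alpha}dx$ on $(0,1]$, and $\int(x+x^{3m})d\varrho_0\le C$.
\item[(b)] $\alpha=0$ and, for some $A=A(\varrho)\ge1$, we have $\varrho\ge cx^{-1}dx$ on $(0,1]$, $\varrho\ge cA^{0.9}dx$ on $[x_0,1]$, and $\int(x^2+x^{3m})d\varrho\le CA$.
\end{itemize}
\end{lemma}

\begin{proof}
For each fixed $x_0\in(0,1)$,
\begin{equation}\label{cos}
\int_{x_0}^1(1-\cos\zeta\cdot X(x))\,dx\ge c\min(1,|\zeta|^2).
\end{equation}
Indeed, the left side is continuous and positive for $\zeta\ne0$, and it is of order $|\zeta|^2$ near zero. It tends to $1-x_0$ as $|\zeta|\to\infty$ by van der Corput's lemma, since the derivative of the phase is monotone and exceeds $\epsilon|\zeta|$ in modulus outside an interval of length $O(\epsilon)$. Rescaling \eqref{cos} to dyadic intervals gives
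\begin{equation}\label{dyadic}
\int_0^1\frac{1-\cos\zeta\cdot X(x)}{x^{1+\alpha}}dx\ge c\sum_{j\ge0}2^{j\alpha}\min(1,2^{-2jm}|\zeta|^2)\ge
\begin{cases}c\log(1+|\zeta|^2),&\alpha=0,\\ c\min(|\zeta|^2,|\zeta|^{\alpha/m}),&\alpha>0.\end{cases}
\end{equation}
Write $D=-\operatorname{Re}\chi(\zeta)$.

In case (a), $\|\zeta\|^2\asymp K|\zeta|^2+(\zeta\cdot M)^2$, which gives the first bound in \eqref{reg}. Also
\[
-\operatorname{Re}L(\chi)=\frac1{2\alpha}\log\big((1+\alpha D)^2+\alpha^2(\operatorname{Im}\chi)^2\big).
\]
If $|\zeta|\le1$, then $D\ge cK|\zeta|^2$ and $|\operatorname{Im}\chi-\zeta\cdot M|\le CK|\zeta|^3\le CD$. Hence $\|\zeta\|^2\le C(D+D^2+(\operatorname{Im}\chi)^2)$. If $|\zeta|\ge1$, then $c\le\|\zeta\|\le CK|\zeta|$ and $D\ge cK|\zeta|^{\alpha/m}\ge c\|\zeta\|^{\alpha/m}$. In both ranges the second bound follows.

In case (b), $cA^{0.9}|\zeta|^2\le\|\zeta\|^2\le CA|\zeta|^2$, so $\int|\zeta\cdot X|^3d\varrho\le CA|\zeta|^3\le C\|\zeta\|^3$. If $|\zeta|\le c_1A^{-0.1}$ with $c_1$ small, then $D\ge\|\zeta\|^2/2-CA|\zeta|^3\ge\|\zeta\|^2/4$. Otherwise \eqref{cos} and \eqref{dyadic} give
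\[
D\ge cA^{0.7}+c\log(1+|\zeta|^2)\ge c\log(1+\|\zeta\|^2).\qedhere
\]
\end{proof}

Fix $\delta=(m-1)/(3m)$, so that $m(1-2\delta)>1$. For a small constant $\eta_0\le\delta/2$, let
\[
\mathcal D_r=\{(s,t):|s|\le\eta_0,\ -\eta_0\le t\le(1-\delta)r^{1-m}\}.
\]

\begin{lemma}\label{tilts}
For a sufficiently large $r_0$, the measures $\varrho_{\la,r}$ with $\La_r(\la)<\infty$ form a regular family in each of the following cases:
\[
{\rm (i)}\ r=\infty,\ t<0;\qquad {\rm (ii)}\ r<\infty,\ t=0;\qquad {\rm (iii)}\ r_0\le r\le\infty,\ \la\in\mathcal D_r.
\]
In case {\rm(iii)}, $\det\Sigma\ge c$, and $\La_r$ and its derivatives of each fixed order are bounded uniformly in $r$ and $\la$.
\end{lemma}

\begin{proof}
Let $\omega(x)=e^{(s-1)x+tx^m}1_{\{x\le r\}}$. In case (iii), $\omega\ge c$ on $(0,1]$ and $\omega(x)\le e^{-\delta x/2}$. Thus $|\psi_r(\la)|\le C(|\la|+e^{-r})$ is small. All claims follow from this and Lemma \ref{crit}, with $A=1$ when $\alpha=0$.

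In general $\varrho_{\la,r}=Kx^{-1-\alpha}\omega(x)dx/\Gamma(1-\alpha)$, where $K=1$ if $\alpha=0$, and
\begin{equation}\label{K}
\frac1K=1-\alpha\psi_r(\la)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-\omega(x))x^{-1-\alpha}dx\qquad\mbox{if }\alpha>0.
\end{equation}
The relation between $K$ and $\omega$ is preserved by dilations. After a dilation, in case (i),
\[
\omega(x)=e^{\beta x-\gamma x^m},\qquad \gamma>0,\quad|\beta|+\gamma^{1/m}=1.
\]
In case (ii), we can arrange that either $\omega(x)=e^{-x}1_{\{x\le R\}}$ with $R\ge1$, or $\omega(x)=e^{\beta x}1_{\{x\le1\}}$ with $\beta\ge-1$. These functions are uniformly bounded below on $(0,1]$ and uniformly exponentially decaying, except in two limits: $(\beta,\gamma)\to(1,0)$ in case (i), and $\beta\to\infty$ in case (ii). Away from these limits Lemma \ref{crit} applies, since \eqref{K} gives $K\ge c$.

If $\alpha>0$, the integral in \eqref{K} tends to $-\infty$ in both limits. As it must be positive, neither limit can occur. Let $\alpha=0$. Near the first limit, a further dilation gives $\omega(x)=e^{n(mx-x^m)}$ with $n\ge1$, and Lemma \ref{crit}(b) holds with $A=e^{n(m-1)}$. Near the second limit it holds with $A=e^\beta$.
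\end{proof}

Taking $\la=0$ shows that, on the event $\{V_1\le r\}$, the pair $(T,S)$ has a continuous density $f_r$ and $T$ has a continuous density $f^1_r$. Let $g_\theta$ be the $Gamma(\theta,1)$ density, so that $g_\theta(\theta)\sim(2\pi\theta)^{-1/2}$. For $0<w<\theta^{m-1}$ and $0<u<1$, set
\begin{equation}\label{zr}
h=\theta^{1-m}w,\qquad \vt=\theta+\alpha,\qquad z(u)=\vt^{m-1}\frac{h-u^m}{(1-u)^m},\qquad r(u)=\frac{\vt u}{1-u}.
\end{equation}

\begin{theorem}\label{dens}
On the event $\{\theta P_1\le r\}$, the variable $W$ has a continuous density $p_\theta(w;r)$. For every $A>0$,
\begin{equation}\label{cond}
p_\theta(w;r)=\frac{\theta A^mf_{rA}(\theta A,\theta A^mw)}{g_\theta(\theta A)},\qquad P(\theta P_1\le r)=\frac{f_r^1(\theta)}{g_\theta(\theta)}.
\end{equation}
The full density $p_\theta(w)=p_\theta(w;\infty)$ is at most $C\sqrt\theta$, and for $0<b<1$,
\begin{equation}\label{split}
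p_\theta(w)=p_\theta(w;\theta b)+\Big(\frac\vt\theta\Big)^{m-1}\int_b^1\frac{k_\theta(u)}{(1-u)^m}\,p_\vt(z(u);r(u))\,du.
\end{equation}
\end{theorem}

\begin{proof}
For continuous $\varphi$ with compact support, Proposition \ref{sub} gives
\[
\int\varphi(y')f_r(y,y')\,dy'=g_\theta(y)E[\varphi(y^mH_m);\,yP_1\le r]
\]
for almost every $y>0$. By Proposition \ref{palm} the law of $P_1$ has no atoms, so both sides are continuous in $y$ and the identity holds for every $y$. This proves the first formula in \eqref{cond}. The second follows in the same way. Lemma \ref{llt} at $\la=0$ gives $p_\theta\le C\sqrt\theta$.

A frequency $u$ is the largest exactly when the renormalized remainder has maximum at most $u/(1-u)$. Moreover $H_m=u^m+(1-u)^mH_m'$, where $H_m'$ is the homozygosity of that remainder. Proposition \ref{palm} therefore gives \eqref{split} for almost every $w$. Both sides are continuous in $w$ by dominated convergence.
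\end{proof}

\section{Precise Deviations for the Two-parameter Poisson-Dirichlet Distribution}

Let $0<r<\infty$. The derivative $\partial_s\La_r(s,0)$ is less than one at $s=0$ and increases to infinity on the domain of $\La_r(\cdot,0)$. Let $s_r$ be the point where it equals one, and set
\[
R_\theta(r)=\big(\partial_s^2\La_r(s_r,0)\big)^{-1/2}\exp\{-\theta(s_r-\La_r(s_r,0))\}.
\]

\begin{theorem}\label{ranked}
As $\theta\to\infty$, $P(\theta P_1\le r)\sim R_\theta(r)$ uniformly in $r>0$. For fixed $n$, the density of $(P_1,\ldots,P_n)$ equals
\[
(1+o(1))\left(\frac{\theta^{1-\alpha}}{\Gamma(1-\alpha)}\right)^n\frac{q^{\theta+n\alpha-1}}{(p_1\cdots p_n)^{1+\alpha}}\,R_{\theta+n\alpha}\Big(\frac{(\theta+n\alpha)p_n}{q}\Big),\qquad q=1-\sum_{i=1}^np_i,
\]
uniformly over all $p_1>\cdots>p_n>0$ with $q>0$.
\end{theorem}

\begin{proof}
Under the tilt $\la=(s_r,0)$ the mean of $T$ is $\theta$. Lemmas \ref{llt} and \ref{tilts}(ii) give $f_r^1(\theta)\sim(2\pi\theta)^{-1/2}R_\theta(r)$ uniformly in $r$. The first claim now follows from \eqref{cond}. By \cite[Theorem 5.4]{Handa} or \cite[Theorem 2.3]{FG10}, the joint density is
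\[
\prod_{i=1}^n\frac{\Gamma(\theta+1+(i-1)\alpha)}{\Gamma(1-\alpha)\Gamma(\theta+i\alpha)}\cdot\frac{q^{\theta+n\alpha-1}}{(p_1\cdots p_n)^{1+\alpha}}\,P\big(P_1(\alpha,\theta+n\alpha)\le p_n/q\big).
\]
Apply Stirling's formula and the first claim.
\end{proof}

\noindent{\bf Remark.} This is a large $\theta$ counterpart of the classical saddle point formula for the Dickman function \cite[Chapter III.5]{Ten}. As $r\to\infty$ we have $\La_r(0)\sim-\nu(r,\infty)$, $s_r=O(r\nu(r,\infty))$ and $\partial_s^2\La_r(s_r,0)\to1$. Hence
\[
-\log P(\theta P_1\le r)=(1+o(1))\frac{\theta r^{-1-\alpha}e^{-r}}{\Gamma(1-\alpha)}+o(1)\qquad\mbox{as }\theta,r\to\infty.
\]
The lower deviations, on which the rate function in \cite[Theorem 3.4]{FG10} is infinite, are therefore doubly exponential.

\section{Precise Deviations for the Homozygosity}

We start below the limit $\mu$. Derivatives of $\La$ at the origin are taken from the side $t\le0$. Since $\int x^p\,\nu(dx)=\Gamma(p-\alpha)/\Gamma(1-\alpha)$ for $p>\alpha$,
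\begin{equation}\label{origin}
\nabla\La(0)=(1,\mu),\qquad \nabla^2\La(0)=\begin{pmatrix}1&m\mu\\ m\mu&\tau^2+m^2\mu^2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lower}
For $0<w\le\mu$, the infimum
\[
-I(w)=\inf_{t\le0}\{\La(-mwt,t)+(m-1)wt\}
\]
is attained at a unique point $t(w)$. Put $\la(w)=(-mw\,t(w),t(w))$ and $\Delta(w)=\det\nabla^2\La(\la(w))$. Then, uniformly in $0<w\le\mu$,
\[
p_\theta(w)\sim G_\theta(w):=\sqrt{\frac{\theta}{2\pi\Delta(w)}}\;e^{-\theta I(w)}.
\]
\end{lemma}

\begin{proof}
The function in braces is strictly convex where it is finite, and its left derivative at zero is $\mu-w$. It tends to infinity at the left end of its domain, because $\psi(-mwt,t)$ grows exponentially as $t\to-\infty$. So the minimizer is unique. It is zero for $w=\mu$, and is an interior point for $w<\mu$.

We claim that $\nabla\La(\la(w))=(1,w)$. For $w=\mu$ this is \eqref{origin}. For $t<0$, integration by parts in \eqref{K}, or the identity $\int_0^\infty\omega'(x)dx=-1$ when $\alpha=0$, gives
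\[
(1-s)\,\partial_s\La-mt\,\partial_t\La=1.
\]
At the minimizer, $s=-mwt$ and $\partial_t\La=mw\,\partial_s\La-(m-1)w$. Substitution yields
\[
(\partial_s\La-1)(1-m(m-1)wt)=0.
\]
The second factor is positive, so $\partial_s\La=1$ and $\partial_t\La=w$.

Thus the tilted mean of $(T,S)$ is $(\theta,\theta w)$, and $I(w)=\la(w)\cdot(1,w)-\La(\la(w))$. Lemmas \ref{llt} and \ref{tilts} give
$f_\infty(\theta,\theta w)\sim(2\pi\theta)^{-1}\Delta(w)^{-1/2}e^{-\theta I(w)}$ uniformly in $w$. Now use \eqref{cond} with $A=1$.
\end{proof}

The function $\La$ is infinite for $t>0$, so above $\mu$ we use a truncated Cram\'er series. Let $N=\lfloor m/(m-1)\rfloor+1$, and let $\widehat\La$ be the Taylor polynomial of $\La$ of degree $N$ at the origin. For $w$ near $\mu$, let $\hat\la(w)$ be the solution near zero of $\nabla\widehat\La=(1,w)$. Define
\[
\hat I(w)=\hat\la(w)\cdot(1,w)-\widehat\La(\hat\la(w)),\qquad \widehat G_\theta(w)=\sqrt{\frac\theta{2\pi\tau^2}}\;e^{-\theta\hat I(w)}.
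\]
These functions are analytic near $\mu$, and \eqref{origin} gives
\[
\hat\la(\mu+x)=(-m\mu,1)\frac x{\tau^2}+O(x^2),\qquad \hat I(\mu+x)=\frac{x^2}{2\tau^2}+O(x^3).
\]
For $w>\mu$ near $\mu$, we put $G_\theta(w)=\widehat G_\theta(w)$. The identity $\theta\ell^{2-2m}=\ell$ will be used repeatedly.

\begin{lemma}\label{bounds}
Let $w=\mu+x>0$ and $(\log\theta)^2\le r\le\infty$. The following estimates hold uniformly.
\begin{itemize}
\item[(i)] If $-c\le t\le(1-\delta)r^{1-m}$, then $p_\theta(w;r)\le C\sqrt\theta\exp\{-\theta(tx-\tau^2t^2/2-C|t|^3)\}$.
\item[(ii)] If $|x|\le K\ell^{1-m}$ with $K$ fixed, and $x\le(1-2\delta)\tau^2r^{1-m}$, then $p_\theta(w;r)\sim\widehat G_\theta(w)$.
\item[(iii)] If $x\ge0$ and $r<\infty$, then $p_\theta(w;r)\le C\sqrt\theta\,e^{C\theta r^{2-2m}}\big(1-(1-\delta)xr^{1-m}\big)_+^{\theta}$.
\item[(iv)] $0\le p_\theta(w)-p_\theta(w;r)\le\theta^Ce^{-r}$.
\item[(v)] $p_\theta(w)\le C\sqrt\theta\,e^{-c\theta x^2}+C1_{\{x>0\}}\exp\{-c\max(\ell,(\theta x)^{1/m})\}$.
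\end{itemize}
\end{lemma}

\begin{proof}
Each derivative of $\La_r$ at zero differs from that of $\La$ by $O(e^{-r/2})$, and $\theta e^{-r/2}\to0$. By Lemma \ref{tilts}(iii) and Taylor's formula, for $\la\in\mathcal D_r$ and derivatives of order $j\le2$,
\begin{equation}\label{taylor}
\nabla^j(\La_r-\widehat\La)(\la)=O(|\la|^{N+1-j}+e^{-r/2}).
\end{equation}
By Lemma \ref{llt}, for the same $\la$ and all $y$,
\begin{equation}\label{chernoff}
f_r(y)\le C\theta^{-1}\exp\{\theta\La_r(\la)-\la\cdot y\}.
\end{equation}

(i) For $\la=(-m\mu t,t)$ we have $\La_r(\la)=-(m-1)\mu t+\tau^2t^2/2+O(|t|^3+e^{-r/2})$. Insert this into \eqref{chernoff} and use \eqref{cond} with $A=1$.

(ii) The point $\hat\la(w)$ lies in $\mathcal D_r$ for large $\theta$. The choice of $N$ gives $\theta|x|^{N+1}\to0$ and $\theta|x|^N=o(\sqrt\theta)$. By \eqref{taylor}, under this tilt the mean of $(T,S)$ is $(\theta,\theta w)+o(\sqrt\theta)$, and $\det\Sigma\to\tau^2$. Also $\theta(\La_r-\widehat\La)(\hat\la(w))\to0$. Apply Lemma \ref{llt} and \eqref{cond}.

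(iii) Since $W\le(\theta P_1)^{m-1}$, we may assume $w\le r^{m-1}$. Then $U=(1-\delta)xr^{1-m}\le1-\delta$. Use \eqref{cond} and \eqref{chernoff} with
\[
A=\frac1{1-U}\le\frac1\delta,\qquad t=(1-\delta)(rA)^{1-m},\qquad \la=(-m\mu t,t).
\]
Because $A^m-mA+m-1\ge0$,
\[
\La_{rA}(\la)-\la\cdot(A,A^mw)\le-tA^mx+Ct^2+o(1/\theta)=-AU+Ct^2+o(1/\theta).
\]
Furthermore $g_\theta(\theta A)=g_\theta(\theta)A^{\theta-1}e^{-\theta(A-1)}$. The claim follows from $A-1-\log A-AU=\log(1-U)$.

(iv) The difference vanishes for $r\ge\theta$. Otherwise take $b=r/\theta$ in \eqref{split} and use $p_\vt\le C\sqrt\theta$. The difference is at most $\theta^C(1-b)^{\theta-m}\le C\theta^Ce^{-r}$.

(v) For $x\le0$, use (i) with $r=\infty$ and $t=cx$. For $0<x\le\ell^{1-m}$, use (i) and (iv) with $r=\ell$ and $t=cx$. For larger $x$, use them with $r=(\theta x)^{1/m}\ge\ell$ and $t=cr^{1-m}$. In each case $c$ is a sufficiently small constant.
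\end{proof}

At $w=\mu+\xi\ell^{1-m}$, a largest frequency of size $\ell v/\theta$ will be seen to cost $\ell\,\Phi_\xi(v)$ in the exponent, where
\[
\Phi_\xi(v)=v+\frac{(\xi-v^m)^2}{2\tau^2},\qquad v\ge0.
\]
Set
\begin{equation}\label{xic}
v_c=\Big(\frac{2(m-1)\tau^2}m\Big)^{1/(2m-1)},\qquad \xi_c=\frac{2m-1}{2m-2}\,v_c^m.
\end{equation}

\begin{lemma}\label{var}
The set of global minimizers of $\Phi_\xi$ is $\{0\}$ for $\xi<\xi_c$, is $\{0,v_c\}$ for $\xi=\xi_c$, and is a single point larger than $v_c$ for $\xi>\xi_c$. A positive global minimizer $v$ satisfies
\begin{equation}\label{stat}
\xi-v^m=\frac{\tau^2}{mv^{m-1}}\le\frac{\xi_c}{2m-1},\qquad \frac{(m-1)\tau^2}{m^2v^{2m-1}}\le\frac1{2m}.
\end{equation}
If $v>0$ is not a global minimizer, then
\[
\widetilde\Phi_\xi(v):=v+\sup_{t\le(1-\delta)v^{1-m}}\Big\{t(\xi-v^m)-\frac{\tau^2t^2}2\Big\}>\min\Phi_\xi .
\]
\end{lemma}

\begin{proof}
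We have
\[
\Phi_\xi(v)-\Phi_\xi(0)=\frac{v^m}{\tau^2}\Big(\tau^2v^{1-m}+\frac{v^m}2-\xi\Big),\qquad
\Phi_\xi'(v)=\frac{mv^{m-1}}{\tau^2}\Big(v^m+\frac{\tau^2}{mv^{m-1}}-\xi\Big).
\]
The minimum of $\tau^2v^{1-m}+v^m/2$ is $\xi_c$, attained only at $v_c$. The last bracket is strictly convex in $v$. So the only possible positive local minimizer is the larger zero of that bracket, and this zero increases with $\xi$. This proves the description of the minimizers and \eqref{stat}.

If the constraint on $t$ is inactive, then $\widetilde\Phi_\xi(v)=\Phi_\xi(v)$. Otherwise the supremum is attained at $t=(1-\delta)v^{1-m}$, and $\bar v=(\xi-\tau^2t)^{1/m}$ exceeds $v$. In that case
\[
\widetilde\Phi_\xi(v)=v+t(\bar v^m-v^m)+\frac{\tau^2t^2}2\ge v+m(1-\delta)(\bar v-v)+\frac{\tau^2t^2}2>\Phi_\xi(\bar v).\qedhere
\]
\end{proof}

We can now define the contribution of one large frequency. Write $w=\mu+\xi\ell^{1-m}<\theta^{m-1}$, with $\xi\ge\xi_c-\varepsilon$ and $0<\varepsilon<\xi_c(1-1/m)$. Recall \eqref{zr}. The derivative $z'(u)$ has the sign of $h-u^{m-1}$, so $z$ first increases from $z(0)\ge w$ and then decreases to $-\infty$. Hence
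\[
\mathcal U=\{u:\ \mu\le z(u)\le\mu+\xi_c\ell^{1-m}/m\}
\]
is a compact interval in $(0,1)$. Let $u_*$ minimize
\[
F(u)=-\log(1-u)+\hat I(z(u))
\]
over $\mathcal U$, and set
\begin{equation}\label{J}
J_\theta(w)=\frac{\theta^{2-m-\alpha}\,e^{-\vt F(u_*)}}{m\Gamma(1-\alpha)\,u_*^{m+\alpha}(1-u_*)}
\left(1-\frac{(m-1)\tau^2\theta}{m^2\,r(u_*)^{2m-1}}\right)^{-1/2}.
\end{equation}
The proof below shows that the last bracket is bounded away from zero when $\varepsilon$ is small and $\theta$ is large.

\begin{theorem}\label{main}
Let $0\le\alpha<1$ and $m>1$, and write $\xi=\ell^{m-1}(w-\mu)$. For every sufficiently small $\varepsilon>0$, as $\theta\to\infty$,
\[
p_\theta(w)=(1+o(1))\Big(G_\theta(w)1_{\{\xi\le\xi_c+\varepsilon\}}+J_\theta(w)1_{\{\xi\ge\xi_c-\varepsilon\}}\Big)
\]
uniformly in $0<w<\theta^{m-1}$.
\end{theorem}

\begin{proof}
Lemma \ref{lower} covers $w\le\mu$. For $w>\mu$ it suffices to argue along sequences with $\theta\to\infty$ and $\xi\to\xi_\infty\in[0,\infty]$. We estimate the terms of \eqref{split}, writing $z=z(u)$ and $r=r(u)$.

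\medskip
\emph{Step 1. Laplace's method.} Let $\mathcal V$ be an interval of values of $u$ on which $r\ge c\ell$ and $|z-\mu|\le C\ell^{1-m}$. Use $z$ as the variable on $\mathcal V$, and put $\rho=m(r^{m-1}-z)\sim mr^{m-1}$. Then
\begin{equation}\label{ode}
\frac{du}{dz}=-\frac{1-u}\rho,\qquad \frac{dr}{dz}=-\frac{\vt+r}\rho,\qquad \frac{dF}{dz}=\hat I'(z)-\frac1\rho,
\end{equation}
and consequently
\begin{equation}\label{Fpp}
\frac{d^2F}{dz^2}=\frac1{\tau^2}\left(1-\frac{(m-1)\tau^2\theta}{m^2r^{2m-1}}\right)+o(1).
\end{equation}
Suppose in addition that:
\begin{itemize}
\item[(A)] $d^2F/dz^2\ge c$ and $p_\vt(z;r)\sim\widehat G_\vt(z)$ uniformly on $\mathcal V$;
\item[(B)] $u_*$ is a critical point of $F$ in $\mathcal V$, and $z(\mathcal V)$ contains the $c\ell^{1-m}$-neighbourhood of $z(u_*)$.
\end{itemize}
By Stirling's formula and \eqref{ode}, the contribution of $\mathcal V$ to \eqref{split} is
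\[
(1+o(1))\int_{z(\mathcal V)}\frac{\theta^{2-m-\alpha}}{m\Gamma(1-\alpha)u^{m+\alpha}(1-u)}\sqrt{\frac\theta{2\pi\tau^2}}\;e^{-\vt F}\,dz.
\]
By \eqref{ode}, the logarithms of $r$, $u$ and $1-u$ have $z$-derivatives of order $O(\ell^{m-1})$. So these quantities vary by bounded factors on $\mathcal V$, and by factors $1+o(1)$ on the scale $\theta^{-1/2}\ll\ell^{1-m}$. Substitute $z=z(u_*)+y/\sqrt\theta$. By (A) the integrand has a Gaussian majorant, and dominated convergence with \eqref{Fpp} shows that $\mathcal V$ contributes $(1+o(1))J_\theta(w)$.

\medskip
\emph{Step 2. The case $\xi_\infty<\infty$.} Write $\Phi=\Phi_{\xi_\infty}$ and $u=\ell v/\theta$. Uniformly for bounded $v$,
\begin{equation}\label{scal}
r\sim\ell v,\qquad z-\mu=\ell^{1-m}(\xi_\infty-v^m+o(1)),\qquad \vt F=\ell(\Phi(v)+o(1)).
\end{equation}
Take $b=\ell v_0/\theta$, where $0<v_0<v_c$ and $\xi_\infty v_0^{m-1}<(1-2\delta)\tau^2$. Lemma \ref{bounds}(ii) gives
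\[
p_\theta(w;\theta b)\sim G_\theta(w)=\exp\{-\ell(\Phi(0)+o(1))\}.
\]
For $v_0\le v\le K$, apply Lemma \ref{bounds}(i) with $t$ of order $\ell^{1-m}$. It bounds the integrand in \eqref{split} by $\exp\{-\ell(\widetilde\Phi_{\xi_\infty}(v)+o(1))\}$. The range $v>K$ contributes at most $\theta^Ce^{-K\ell}$, by Lemma \ref{bounds}(iv). Choose $K$ large. By Lemma \ref{var} and compactness, the integral outside any fixed neighbourhood of the positive global minimizer of $\Phi$, if there is one, is at most $\exp\{-\ell(\min\Phi+c)\}$.

When $J_\theta(w)$ is defined, \eqref{scal} shows that the rescaled interval $\theta\,\mathcal U/\ell$ converges to
\[
\mathcal U_\infty=\{v:0\le\xi_\infty-v^m\le\xi_c/m\}\subset(0,\infty),
\]
and every limit point of $\theta u_*/\ell$ minimizes $\Phi$ on $\mathcal U_\infty$.

Suppose $\xi_\infty<\xi_c$. Then the whole integral is negligible and $p_\theta(w)\sim G_\theta(w)$. At $\xi_\infty=\xi_c$ the only minimizer on $\mathcal U_\infty$ is $v_c$. So if $\varepsilon$ is small and $\xi_c-\varepsilon\le\xi_\infty<\xi_c$, all minimizers on $\mathcal U_\infty$ are close to $v_c$. The last bracket in \eqref{J} is then bounded away from zero, by \eqref{stat}. Since $\Phi>\Phi(0)$ on $\mathcal U_\infty$, we get $J_\theta(w)\ll G_\theta(w)$, and the assertion holds.

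Suppose $\xi_\infty\ge\xi_c$. By \eqref{stat}, the positive global minimizer $v_*$ is interior to $\mathcal U_\infty$. Hence $\theta u_*/\ell\to v_*$, and $u_*$ is a critical point of $F$. Let $\mathcal V$ correspond to a small fixed neighbourhood of $v_*$. Condition (B) is clear. Condition (A) follows from \eqref{Fpp}, \eqref{stat} and Lemma \ref{bounds}(ii), because at $v_*$
\[
(z-\mu)r^{m-1}\to\tau^2/m<(1-2\delta)\tau^2.
\]
Thus $p_\theta(w)\sim G_\theta(w)+J_\theta(w)$, and $J_\theta(w)=\exp\{-\ell(\min\Phi+o(1))\}$. If $\xi_\infty=\xi_c$, both indicators are eventually one. If $\xi_\infty>\xi_c$, then $G_\theta(w)\ll J_\theta(w)$. In either case the assertion holds.

\medskip
\emph{Step 3. The main term when $\xi_\infty=\infty$.} Let $u_0$ solve $z(u_0)=\mu$. Equivalently, $Q(u_0)=\vt^{m-1}h$, where
\[
Q(u)=\vt^{m-1}u^m+\mu(1-u)^m.
\]
With $x=w-\mu$ we have $Q(u_0)-\mu\sim x\gg\ell^{1-m}$. It follows that
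\begin{equation}\label{u0}
\theta u_0\gg\ell,\qquad \theta x\sim(\theta u_0)^m.
\end{equation}
Take $\mathcal V=\{u:|z(u)-\mu|\le\xi_c\ell^{1-m}/m\}$, an interval containing $\mathcal U$. As long as $r\ge r(u_0)/2$, \eqref{ode} gives $d\log r/dz=o(\ell^{m-1})$. Hence $r\sim r(u_0)$ throughout $\mathcal V$, and therefore $u\sim u_0$ and $1-u\sim1-u_0$ there.

By \eqref{Fpp}, $d^2F/dz^2\to\tau^{-2}$ on $\mathcal V$. At $z=\mu$, the derivative $dF/dz$ is negative and is $o(\ell^{1-m})$. So $u_*$ is a critical point with $z(u_*)-\mu=o(\ell^{1-m})$, and (B) holds. On $\mathcal V$ we have $p_\vt(z)\sim\widehat G_\vt(z)\ge e^{-C\ell}$, by Step 2 for $z>\mu$ and by Lemma \ref{bounds}(ii) for $z\le\mu$. Since $r\gg\ell$, Lemma \ref{bounds}(iv) gives (A). Thus $\mathcal V$ contributes $(1+o(1))J_\theta(w)$. Also $F(u_*)\le F(u_0)$, so
\begin{equation}\label{Jlow}
J_\theta(w)\ge\theta^{-C}(1-u_0)^{\vt-1}.
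\end{equation}

\medskip
\emph{Step 4. The remaining terms when $\xi_\infty=\infty$.} Take $b=(\ell u_0/\theta)^{1/2}$, so that $\ell\ll\theta b\ll\theta u_0$.

If $p_\theta(w;\theta b)\ne0$, then $u_0^m\le h\le b^{m-1}\ll u_0^{m-1}$, so $u_0\to0$. Lemma \ref{bounds}(iii) gives
\[
p_\theta(w;\theta b)\le\exp\{o(\ell)-(1-\delta)\theta x(\theta b)^{1-m}\}.
\]
By \eqref{u0}, $\theta x(\theta b)^{1-m}\gg\theta u_0$. In view of \eqref{Jlow}, this term is $o(J_\theta(w))$.

The integrand in \eqref{split} vanishes unless $0<z\le\min(r,\vt)^{m-1}$, that is, unless
\[
u^m<h\le u^{m-1},\qquad h-u^m\le(1-u)^m.
\]
On this set, which contains $u_0$, the first pair of inequalities gives $1-u\asymp1-h$. The last inequality then shows that the set has length $O((1-h)^m)$. So the integral of $(1-u)^{-m}$ over it is bounded. By \eqref{Jlow}, it remains to prove that
\begin{equation}\label{goal}
(1-u)^\vt p_\vt(z;r)\le(1-u_0)^\vt e^{-c\ell}\qquad\mbox{for }u\ge b,\ u\notin\mathcal V.
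\end{equation}

For such $u$, Lemma \ref{bounds}(v) gives $p_\vt(z;r)\le e^{-2c_1\ell}$ for some $c_1>0$. Put $d=\vt(u_0-u)/(1-u_0)$. Then $(1-u)^\vt\le(1-u_0)^\vt e^d$, which proves \eqref{goal} when $d\le c_1\ell$.

Let $d>c_1\ell$. Then $u<u_0$ and $z>\mu$. Put $U=(1-\delta)(z-\mu)r^{1-m}$. The function $Q$ is convex, and $Q'(u)\sim m(\vt u)^{m-1}$ uniformly for $u\ge b$. Since $m(1-\delta)>1$,
\[
(1-u)U=(1-\delta)\frac{Q(u_0)-Q(u)}{(\vt u)^{m-1}}\ge(1+c)(u_0-u).
\]
Therefore $(1-u)(1-U)\le(1-u_0)(1-cd/\vt)$. As $\theta r^{2-2m}=o(\ell)$, Lemma \ref{bounds}(iii) bounds the left side of \eqref{goal} by $(1-u_0)^\vt e^{o(\ell)-cd}$. This proves \eqref{goal} and the theorem.
\end{proof}

\noindent{\bf Remarks.} (1) The error is uniform and relative. Hence the formula can be integrated to give $P(W\in B)$ up to a factor $1+o(1)$, uniformly over all Borel sets $B\subset(0,\theta^{m-1})$ of positive length.

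(2) For $m>2$ we have $N=2$ and $\hat I(\mu+x)=x^2/(2\tau^2)$. So the density is asymptotic to the normal density on $0\le\xi\le\xi_c-\varepsilon$, and is much larger than it for $\xi\ge\xi_c+\varepsilon$. For $m=2$ one correction term survives:
\[
\hat I(\mu+x)=\frac{x^2}{4(1-\alpha)}-\frac{(4-\alpha)x^3}{6(1-\alpha)^2}+O(x^4).
\]

(3) For $m=2$ and fixed $0<h<1$, we have $u_*=\sqrt h-(1-\alpha)(1-\sqrt h)^2/(2\theta\sqrt h)+O(\theta^{-2})$. The density of $H_2$ at $h$ is therefore asymptotic to
\[
\frac{\theta^{1-\alpha}(1-\sqrt h)^{\theta+\alpha-1}}{2\Gamma(1-\alpha)h^{1+\alpha/2}}\exp\left\{\frac{(1-\alpha)(1-\sqrt h)}{2\sqrt h}\right\}.
\]

\section{Deviation Principles for the Homozygosity at All Scales}

As in \cite{FG10}, an LDP with speed $\epsilon_\theta\to0$ refers to the limits of $\epsilon_\theta\log P$. See \cite{DZ} for the general theory. Let $a=a(\theta)$ satisfy $\theta^{1-m}\ll a\ll\sqrt\theta$, and set
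\[
Z_\theta=a(\theta)\left(\frac{\theta^{m-1}\Gamma(1-\alpha)}{\Gamma(m-\alpha)}H_m-1\right).
\]

\begin{theorem}\label{scales}
Suppose that $a(\theta)/\theta^{(m-1)/(2m-1)}\to\kappa\in[0,\infty]$. Then $Z_\theta$ satisfies an LDP on $\R$ with the following speed and good rate function.
\begin{itemize}
\item[(i)] If $\kappa=\infty$, the speed is $a^2/\theta$ and the rate function is $z^2/(2\sigma^2)$.
\item[(ii)] If $0<\kappa<\infty$, the speed is $a^2/\theta$ and the rate function is
\[
\inf_{y\ge0}\left\{\frac{(z-y)^2}{2\sigma^2}+\kappa^{2-1/m}(\mu y)^{1/m}\right\}.
\]
It equals $z^2/(2\sigma^2)$ exactly when $z\le\kappa\xi_c/\mu$.
\item[(iii)] If $\kappa=0$, the speed is $(a/\theta)^{1/m}$. The rate function is $(\mu z)^{1/m}$ for $z\ge0$ and $+\infty$ for $z<0$.
\end{itemize}
In particular, for any $a(\theta)\to\infty$ with $a(\theta)\ll\sqrt\theta$, the conclusion of {\rm(i)} holds if and only if $a(\theta)/\theta^{(m-1)/(2m-1)}\to\infty$.
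\end{theorem}

\begin{proof}
Integrating Lemma \ref{bounds}(v) gives, for $x>0$,
\begin{equation}\label{tails}
P(W<\mu-x)\le Ce^{-c\theta x^2},\qquad P(W>\mu+x)\le Ce^{-c\theta x^2}+Ce^{-c\max(\ell,(\theta x)^{1/m})}.
\end{equation}
In case (i), $\theta/a^2\ll\ell$. In case (ii), $\theta/a^2$, $\ell$ and $(\theta/a)^{1/m}$ have the same order. In case (iii), $\theta/a^2\gg(\theta/a)^{1/m}\gg\ell$. So \eqref{tails} gives exponential tightness in all cases, and it gives the infinite rate for $z<0$ in case (iii).

The density of $Z_\theta$ at $z$ is $(\mu/a)p_\theta(\mu+x)$, with $x=\mu z/a$. We use Theorem \ref{main} for $x>0$, and Lemma \ref{bounds}(ii) with $r=\infty$ for $x\le0$.

In case (i), $\xi\to0$. The logarithm of the density is $-(\theta/a^2)(z^2/(2\sigma^2)+o(1))$, locally uniformly in $z$, since $\log(\sqrt\theta/a)\ll\theta/a^2$.

In case (ii), $\xi\to\mu z/\kappa$. By \eqref{scal}, the logarithm of the density is $-\ell(\min\Phi_{\mu z/\kappa}+o(1))$, locally uniformly in $z$. Now $\ell\sim\kappa^2\theta/a^2$, and the substitution $v^m=\mu y/\kappa$ gives the stated rate function. Lemma \ref{var} identifies the range where it is quadratic.

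In case (iii), let $z$ lie in a compact subset of $(0,\infty)$. Then $\xi\to\infty$ and $x\ll\theta^{m-1}$, so $u_0\to0$. By Step 3 of the preceding proof and \eqref{u0},
\[
-\log J_\theta(\mu+x)\sim\theta u_0\sim(\theta/a)^{1/m}(\mu z)^{1/m}.
\]
The factor $\mu/a$ is negligible on this scale. The lower bound at $z=0$ follows from that at small positive $z$, and the upper bound at $z=0$ is trivial.

These local estimates and exponential tightness prove the three principles. Finally, if $a/\ell^{m-1}$ does not tend to infinity, then (ii) or (iii) applies along a subsequence. In case (ii) the rate function is below $z^2/(2\sigma^2)$ for large $z$. In case (iii), $(a^2/\theta)\log P(1\le Z_\theta\le2)\to0$. Either contradicts the conclusion of (i).
\end{proof}

For $a(\theta)=1$ the rate function in (iii) is infinite on lower deviations. Their probabilities are as follows.

\begin{theorem}
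For fixed $0<w<\mu$,
\[
P(W\le w)\sim\frac{e^{-\theta I(w)}}{|t(w)|\sqrt{2\pi\theta\Delta(w)}}.
\]
\end{theorem}

\begin{proof}
Use the fixed tilt $\la(w)$ in Lemma \ref{llt} and \eqref{cond}. For $y\ge0$, the ratio
\[
\frac{p_\theta(w-y/\theta)}{G_\theta(w)e^{-|t(w)|y}}
\]
is bounded uniformly in $y$ and in large $\theta$, and it tends to one for each fixed $y$. Integrate over $y$ and apply dominated convergence.
\end{proof}

\end{document}
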